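\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{The confined Muskat problem: lock exchange and the Dupuit regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two fluids with different densities and equal viscosities fill a horizontal porous strip. They are initially separated by a monotone front, for instance the vertical segment of the lock-exchange experiment. We prove that the Muskat problem has a global weak solution whose interface never overturns and is a Lipschitz graph at every positive time. We then show that every solution with square integrable monotone fronts stays at bounded distance from the rotating straight line predicted by the Dupuit model, whose length grows like $\sqrt t$. We also justify that model in the shallow limit. No smallness, smoothness or distance to the walls is assumed.
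\end{abstract}

\section{Introduction}

Suppose that a vertical gate separates fresh water from salt water in a horizontal aquifer. When the gate is removed, the heavy fluid spreads along the floor and the light fluid along the roof. This \emph{lock-exchange} flow is a basic model for seawater intrusion and for gravity currents in porous layers, see \cite{Bear,HW,SJ}. For equal viscosities, and in suitable units, Darcy's law and conservation of mass read
\begin{equation}\label{darcy}
v=-\nabla p-\rho e_2,\qquad \nabla\cdot v=0,\qquad \pat\rho+\nabla\cdot(\rho v)=0\qquad\text{in }S=\RR\times(0,\pi).
\end{equation}
Here $\rho=1$ in the heavy fluid and $\rho=0$ in the light one. The walls are impermeable and there is no net flow along the strip. This is the confined Muskat problem of C\'ordoba, Granero-Belinch\'on and Orive \cite{CGO}.

We call \emph{front} any nondecreasing function $X:(0,\pi)\to\RR$. The heavy fluid lies to its right, so that almost everywhere
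\begin{equation}\label{front}
\rho=\mathbf 1_{\{x>X(y)\}}=\mathbf 1_{\{y<f(x)\}},\qquad f(x)=|\{y\in(0,\pi):X(y)<x\}|.
\end{equation}
The nondecreasing function $f$, which goes from $0$ to $\pi$, is the \emph{graph} of the front. A front may have vertical and horizontal pieces, and may meet both walls. The lock is $X\equiv0$.

In applications the pressure is usually assumed to be hydrostatic. This is the Dupuit approximation, which replaces \eqref{darcy} by
\begin{equation}\label{dupuit}
\pat f=\pax\big(w(f)\pax f\big),\qquad w(y)=\frac{y(\pi-y)}{\pi}.
\end{equation}
The solution of \eqref{dupuit} that starts from the lock is the rotating line
\begin{equation}\label{line}
X_*(y,t)=a(t)\Big(y-\frac\pi2\Big),\qquad a(t)=2\sqrt{t/\pi},
\end{equation}
see \cite{Bear} and Huppert and Woods \cite{HW}. We write $f_*$ for its graph. De Josselin de Jong \cite{dJ} gave a stream function formulation of the full problem, together with a refinement of \eqref{dupuit}. The full problem was studied numerically in \cite{CDHK}, and van Duijn and Schotting \cite{vDS} compared its flux with the Dupuit flux. Rigorous thin layer limits are available for one fluid with surface tension \cite{GO,MP,BG}.

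To our knowledge, two basic questions have remained open. Does the lock-exchange problem for \eqref{darcy} have a global solution with a sharp interface? If so, is it described by \eqref{line} for large times?

In deep water the slope satisfies a maximum principle when it is less than one \cite{CG}, and this gives global weak solutions \cite{CCGS}. Steep graphs, on the other hand, can overturn \cite{CCFGL}. Deng, Lei and Lin \cite{DLL} constructed global weak solutions for monotone Lipschitz data, and left aside the question of their asymptotic behaviour. Cameron \cite{Cam} obtained classical solutions in a class that contains these data.

Walls change the picture, since they can turn an interface that would not turn in deep water \cite{CGO,GG}. In the strip, the slope bound of \cite{CGO} and the global solutions of \cite{Gra} require small amplitude and small slope. Zlato\v s \cite{Z1} proved local well-posedness for $H^3$ graphs, which may touch the walls but only tangentially. He also observed that the velocity is unbounded at a positive contact angle. On the half-plane he proved a maximum principle for slopes up to $3/10$ and the formation of singularities, and he noted that no global result for large slopes was known there \cite{Z2}. None of these results applies to the lock.

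We answer both questions. In Section \ref{sec:ex} we show that every front is the initial datum of a global solution whose interface remains a front and satisfies
$$
0\le\pax f(x,t)\le\sqrt2+\frac{4\pi}{t}\qquad(t>0),
$$
see Theorem \ref{thm:ex}. In Section \ref{sec:dup} we prove that every solution with monotone fronts and $X_0\in L^2$ satisfies
$$
\sup_{t\ge0}\|X(t)-X_*(t)\|_{L^2(0,\pi)}\le\|X_0\|_{L^2(0,\pi)}+C,\qquad \|f(t)-f_*(t)\|_{L^\infty(\RR)}=O(t^{-1/3}),
$$
see Theorem \ref{thm:large}. Thus the error in the position of the front stays bounded while the front spreads over a length $2\sqrt{\pi t}$. Theorem \ref{thm:shallow} shows that \eqref{dupuit} is the shallow limit of \eqref{darcy} for arbitrary fronts in $L^2$. We do not prove uniqueness, or regularity beyond Lipschitz. Neither is needed for Theorems \ref{thm:large} and \ref{thm:shallow}.

The starting point is the idea behind the maximum principle for the amplitude in \cite{CGO}. At an extremum, the interface, its mirror image and a local term contribute with different signs. In \cite{CGO} the local term is written as an integral, and the three contributions are compared under one integral sign. We carry out this comparison for the derivative, at the minimum and at the maximum of the slope. For large times we balance two kernels in the same way, now against their values on a straight line. Measuring the distance between monotone profiles through their inverses is a familiar device for nonlinear diffusions, see \cite{CGT}.

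\begin{rem}
We write $\|\cdot\|$ for the norm of $L^2(0,\pi)$, and we often omit the variable $t$. Double integrals in $dy\,ds$ are over $(0,\pi)^2$, and sums are over $n\ge1$. Constants $C$ are absolute unless a dependence is indicated.
\end{rem}

\section{The equation for the front}\label{sec:eq}

In this section we define solutions and compute the evolution of two moments of the front. The Dirichlet Green function of $-\Delta$ in $S$, for two points at heights $y,s$ and horizontal distance $h$, is
\begin{equation}\label{G}
G(h,y,s)=\frac1{4\pi}\log\frac{\cosh h-\cos(y+s)}{\cosh h-\cos(y-s)}=\frac1\pi\sum\frac{e^{-n|h|}}{n}\sin ny\,\sin ns .
\end{equation}
It is decreasing in $|h|$, and
\begin{equation}\label{Gbound}
0\le G\le\frac1{2\pi}\min\Big\{-\log\Big|\sin\frac{y-s}2\Big|,\ \log\coth\frac{|h|}2\Big\}.
\end{equation}
We shall use the identity $w(y)=\frac2\pi\sum n^{-2}\sin^2ny$ and, for $h\ge0$, the function
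$$
\alpha(h,b)=\sum\frac{e^{-nh}}n\sin nb=\arctan\frac{\sin b}{e^h-\cos b},\qquad |\alpha(h,b)|\le\frac\pi2e^{-h}.
$$

For a front $X$, the $L^2$ velocity given by Darcy's law is $v=(-\partial_y\psi,\pax\psi)$, where $-\Delta\psi=\pax\rho$. That is,
$$
\psi(x,y)=\int_0^\pi G(x-X(s),y,s)\,ds .
$$
By \eqref{Gbound}, $\psi$ is continuous on $\overline S$, vanishes on the walls and satisfies $0\le\psi\le C$. We set $q(x)=\psi(x,f(x))$, $H=|X(y)-X(s)|$ and
$$
V=\int_\RR q\,dx,\qquad D=\int_0^\pi\psi(X(y),y)\,dy=\iint G(H,y,s)\,dy\,ds=\int_S|v|^2 .
$$

\begin{defi}
A \emph{front solution} is a family of fronts $X(\cdot,t)$, $t\ge0$, whose density \eqref{front} belongs to $C([0,\infty);L^1_{loc}(\overline S))$ and satisfies
$$
\int_S\rho\,\varphi\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int_S\rho\,v\cdot\nabla\varphi\qquad\text{for all }\varphi\in C_c^\infty(\overline S),\ 0\le t_1<t_2 .
$$
\end{defi}

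We have $v\cdot\nabla\varphi=\pax(\psi\,\partial_y\varphi)-\partial_y(\psi\,\pax\varphi)$. Integrating along horizontal and vertical lines,
\begin{equation}\label{weak}
\int_S\rho\,v\cdot\nabla\varphi=-\int_0^\pi(\psi\,\partial_y\varphi)(X(y),y)\,dy-\int_\RR(\psi\,\pax\varphi)(x,f(x))\,dx .
\end{equation}
In particular, front solutions satisfy $\pat f=\pax q$ in distributions. With the first formula below, this is the contour equation of \cite{CGO} in conservation form.

\begin{lem}\label{lem:flux}
For every front,
\begin{equation}\label{q}
q(x)=\frac1{2\pi}\int_\RR\sgn(h)\Big[\alpha\big(|h|,f(x+h)-f(x)\big)-\alpha\big(|h|,f(x+h)+f(x)\big)\Big]dh .
\end{equation}
For every $s\in(0,\pi)$,
\begin{equation}\label{beta}
\int_\RR G(x-X(s),f(x),s)\,dx=w(s)+\frac1{2\pi}\int_0^\pi\sgn(y-s)\big[\alpha(H,y+s)-\alpha(H,y-s)\big]dy .
\end{equation}
Consequently,
\begin{equation}\label{V}
0\le V=\frac{\pi^2}6-\frac1{2\pi}\iint\alpha(H,|y-s|)\,dy\,ds\le\frac{\pi^2}6 .
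\end{equation}
\end{lem}

\begin{proof}
Let $y=f(x)$. Write $G(X(s)-x,y,s)$ as the integral of $\partial_hG$ from $+\infty$ if $s>y$, and from $-\infty$ if $s<y$. Tonelli's theorem gives
\begin{equation}\label{q2}
q(x)=-\int_\RR\int_y^{f(x+h)}\partial_hG(h,y,s)\,ds\,dh .
\end{equation}
Computing the inner integral from the series \eqref{G}, we obtain the integrand of \eqref{q} plus the term $\frac1{2\pi}\sgn(h)\alpha(|h|,2y)$. This term is odd in $h$, so \eqref{q} follows.

Next, write $\sin nf(x)=\sin ns+n\int_s^{f(x)}\cos ny\,dy$. By Fubini's theorem and \eqref{front},
$$
\int_\RR e^{-n|x-X(s)|}\sin nf(x)\,dx=\frac2n\sin ns+\int_0^\pi\sgn(y-s)e^{-nH}\cos ny\,dy .
$$
We multiply by $e^{-n\epsilon}\sin(ns)/(\pi n)$, sum over $n$ and let $\epsilon\downarrow0$. The convergence is monotone on the left and dominated on the right, and we get \eqref{beta}. Finally, we integrate \eqref{beta} in $s$. The term with $\alpha(H,y+s)$ is antisymmetric in $(y,s)$ and disappears, and $\int_0^\pi w=\pi^2/6$.
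\end{proof}

\begin{prop}\label{prop:mom}
A front solution with $X_0\in L^2(0,\pi)$ stays in $L^2(0,\pi)$ and conserves $\int_0^\pi X\,dy$. Moreover,
\begin{gather}
\|X(t)\|^2=\|X_0\|^2+2\int_0^tV\,dt'\le\|X_0\|^2+\frac{\pi^2}3t,\label{virial}\\
\int_0^\pi\Big(y-\frac\pi2\Big)\big(X(y,t)-X_0(y)\big)\,dy=\int_0^tD\,dt'.\label{energy}
\end{gather}
\end{prop}

\begin{proof}
Let $\chi_R(x)=\chi(x/R)$, where $\chi\ge0$ is an even cutoff, equal to $1$ near $0$ and nonincreasing in $|x|$. Taking $\varphi=x\chi_R$ in \eqref{weak} gives
$$
\int_0^\pi\!\int_0^{X(y,t')}x\chi_R\,dx\,dy\,\Big|_{t'=0}^{t'=t}=\int_0^t\!\int_\RR q\,\pax(x\chi_R)\,dx\,dt' .
$$
Let $R\to\infty$. Monotone convergence on the left, and dominated convergence with \eqref{V} on the right, prove \eqref{virial}. The choices $\varphi=\chi_R$ and $\varphi=(y-\frac\pi2)\chi_R$ give the other two identities in the same way.
\end{proof}

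\section{Global solutions}\label{sec:ex}

In this section we show that a monotone graph stays monotone and that its slope decreases whenever it exceeds $\sqrt2$. We then use these two facts to construct solutions.

\subsection{Maximum principles for $\pax f$}

Let $f$ be smooth with bounded derivatives, and let $\eta\le f\le\pi-\eta$ for some $\eta>0$. We do not assume that $f$ is monotone, and we define $q=q[f]$ by \eqref{q}, or equivalently by \eqref{q2}. An integration by parts in \eqref{q2} gives
\begin{equation}\label{q3}
q(x)=\int_\RR G(x-x',f(x),f(x'))f'(x')\,dx' .
\end{equation}
For a fixed $x$ we write $y=f(x)$, $M=f'(x)$ and
$$
Z=h+i(f(x+h)-y),\qquad Z_*=h-i(f(x+h)+y),\qquad K(z)=\frac1{\sinh^2(z/2)} .
$$

\begin{lem}\label{lem:qxx}
If $f''(x)=0$, then
\begin{align}
8\pi q''(x)&=\lim_{r\downarrow0}\Big\{\int_{|h|>r}\re\big[(1+iM)^2(K(Z)-K(Z_*))\big]f'(x+h)\,dh-\frac{8M}r\Big\}\label{A}\\
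&=-16M-\int_\RR\im\big[(1+iM)^2(K(Z)+K(Z_*))\big]dh .\label{B}
\end{align}
\end{lem}

\begin{proof}
Let $\Gamma(x,x')$ be the integrand in \eqref{q3}. Near the diagonal it is the sum of $-\frac1{2\pi}f'(x')\log|x-x'|$ and a smooth function. Hence $q''(x)=\int(\pax+\partial_{x'})^2\Gamma\,dx'$. On $|x'-x|>r$ we write
$$
(\pax+\partial_{x'})^2\Gamma=\pax^2\Gamma+\partial_{x'}(2\pax\Gamma+\partial_{x'}\Gamma).
$$
The last term integrates to $-M/(\pi r)+o(1)$.

Now $2\pi G=\log|\sinh(Z_*/2)|-\log|\sinh(Z/2)|$ and $(\log\sinh(z/2))''=-K(z)/4$. For fixed $x'=x+h$, both $Z$ and $Z_*$ have first $x$-derivative $-(1+iM)$ and second $x$-derivative $0$ at our point. This proves \eqref{A}.

Along the curve we have $f'(x+h)\,dh=-i(dZ-dh)=i(dZ_*-dh)$. Moreover, $-2\coth(z/2)$ is a primitive of $K$, and $Z=(1+iM)h+O(h^3)$. Therefore
$$
\int_{|h|>r}K(Z)\,dZ=-4+\frac8{(1+iM)r}+o(1),\qquad\int_{|h|>r}K(Z_*)\,dZ_*=-4+o(1).
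$$
Substituting in \eqref{A} gives \eqref{B}, whose integrand is bounded near $h=0$.
\end{proof}

\begin{prop}\label{prop:mp}
\begin{enumerate}
\item[(a)] If $f'\ge0$ and $f'$ attains its maximum $M\ge\sqrt2$ at $x$, then
$$
q''(x)\le-\frac{M^2-2}{4\pi}.
$$
\item[(b)] If $f'$ attains its minimum $-m$ at $x$, with $0<m\le\eta$, then $q''(x)\ge-Cm$. Here $C$ depends on $\eta$ and $\|f\|_{C^3}$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $f''(x)=0$, so Lemma \ref{lem:qxx} applies.

(a) Let $s=f(x+h)$. Since $|s-y|\le M|h|$, we have $\sinh^2\frac h2\ge M^{-2}\sin^2\frac{s-y}2$. Thus
\begin{equation}\label{direct}
|(1+iM)^2K(Z)|=\frac{1+M^2}{\sinh^2\frac h2+\sin^2\frac{s-y}2}\le\frac{M^2}{\sin^2\frac{s-y}2}.
\end{equation}
For the image term, write $M=\tan\theta$ and $\sinh(Z_*/2)=Re^{i\phi}$. Then
$$
R|\sin\phi|=\cosh\tfrac h2\,\sin\tfrac{s+y}2\ge\sin\tfrac{s+y}2 .
$$
Moreover,
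$$
-4\sin^2\phi\,\cos(2\theta-2\phi)=\cos2\theta+\cos(2\theta-4\phi)-2\cos(2\theta-2\phi)\le3+\cos2\theta .
$$
Together these give
\begin{equation}\label{image}
-\re\big[(1+iM)^2K(Z_*)\big]=-(1+M^2)\frac{\cos(2\theta-2\phi)}{R^2}\le\frac{1+M^2/2}{\sin^2\frac{s+y}2}.
\end{equation}
Since $f'\ge0$, we can insert \eqref{direct} and \eqref{image} in \eqref{A}, use $s$ as the variable of integration, and enlarge its range up to the walls. As $f(x\pm r)=y\pm Mr+O(r^3)$,
$$
\Big(\int_0^{f(x-r)}+\int_{f(x+r)}^\pi\Big)\frac{ds}{\sin^2\frac{s-y}2}=\frac8{Mr}-\frac4{\sin y}+O(r),\qquad\int_0^\pi\frac{ds}{\sin^2\frac{s+y}2}=\frac4{\sin y}.
$$
The terms in $1/r$ cancel. We are left with $8\pi q''(x)\le-2(M^2-2)/\sin y$, which proves (a).

(b) Here $M=-m$. The function $\tilde s(h)=f(x+h)+mh$ is nondecreasing, and $\tilde s(0)=y$. Let $\tilde Z=h+i(\tilde s-y)$ and $\tilde Z_*=h-i(\tilde s+y)$. We claim that
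\begin{equation}\label{pert}
\Big|\im\big[(1-im)^2(K(Z)+K(Z_*))\big]-\im\big[K(\tilde Z)+K(\tilde Z_*)\big]\Big|\le Cme^{-|h|/2}.
\end{equation}
For $|h|\ge1$ this follows from $|K|+|K'|\le Ce^{-|h|}$. For $|h|\le1$, the mean value theorem handles $K(Z_*)$ and $K(Z)-4/Z^2$, because the points involved stay away from the poles of these functions. It remains to treat $4/Z^2$. Set $\sigma=(\tilde s-y)/h$, which is $O(h^2)$. The corresponding difference is
$$
\frac4{h^2}\im\Big[\frac{(1-im)^2}{(1+i\sigma-im)^2}-\frac1{(1+i\sigma)^2}\Big].
$$
The bracket is smooth in $(\sigma,m)$ and vanishes if $\sigma=0$ or $m=0$, so it is $O(|\sigma|m)$. This proves \eqref{pert}.

We have
$$
\im K(h+ib)=-2\sinh h\;\gamma_h(b),\qquad\gamma_h(b)=\frac{\sin b}{(\cosh h-\cos b)^2}.
$$
We use \eqref{pert} in \eqref{B} and add the integral of the odd function $2\sinh h\,\gamma_h(2y)$. The result is
\begin{equation}\label{three}
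8\pi q''(x)\ge-Cm+2\int_\RR\sinh h\,\big[\gamma_h(\tilde s-y)+\gamma_h(2y)-\gamma_h(\tilde s+y)\big]dh .
\end{equation}
The three terms are compared by means of the inequality
\begin{equation}\label{triple}
\gamma_h(b_1)+\gamma_h(b_2)+\gamma_h(b_3)\ge0\qquad\text{if }b_j\ge0,\quad b_1+b_2+b_3=2\pi .
\end{equation}
This is obvious if all $b_j\le\pi$. If, say, $b_3>\pi$, then $b_1+b_2<\pi$ and $\gamma_h(b_3)=-\gamma_h(b_1+b_2)$. Since $\gamma_h(b)/b$ decreases on $(0,\pi)$, the function $\gamma_h$ is subadditive there, and \eqref{triple} follows.

For $|h|\le\eta/m$ we have $0\le\tilde s\le\pi$. If $h>0$, the bracket in \eqref{three} is the sum \eqref{triple} for the triple $(\tilde s-y,\,2y,\,2\pi-y-\tilde s)$. If $h<0$, it is minus the sum for $(y-\tilde s,\,2\pi-2y,\,y+\tilde s)$. So the integrand is nonnegative for $|h|\le\eta/m$. The remaining part of the integral is $O(e^{-\eta/m})=O(m/\eta)$.
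\end{proof}

\begin{rem}
Inequality \eqref{triple} is the counterpart, for the slope, of the inequality $\Pi\ge0$ that yields the maximum principle for the amplitude in \cite{CGO}. In deep water only the first term of the bracket in \eqref{three} is present, and it has the right sign by itself, as in \cite{DLL}.
\end{rem}

\subsection{Existence for arbitrary fronts}

\begin{thm}\label{thm:ex}
For every front $X_0$ there is a front solution with $X(\cdot,0)=X_0$, defined for all $t\ge0$. For every $t>0$ its graph is Lipschitz and
\begin{equation}\label{slope}
0\le\pax f(x,t)\le\sqrt2\coth\frac{\sqrt2\,t}{4\pi}\le\sqrt2+\frac{4\pi}t .
\end{equation}
\end{thm}

\begin{proof}
As in \cite{CCGS,Gra,DLL}, we add an artificial viscosity. Let $f_0$ be the graph of $X_0$. For $0<\epsilon<1$ choose smooth nondecreasing functions $f_0^\epsilon$, equal to $\epsilon$ near $-\infty$ and to $\pi-\epsilon$ near $+\infty$, with $f_0^\epsilon\to f_0$ in $L^1_{loc}$. We consider
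\begin{equation}\label{visc}
\pat f=\pax q[f]+\epsilon\,\pax^2f,\qquad f(\cdot,0)=f_0^\epsilon .
\end{equation}

\emph{Step 1: local solutions.} Let $\Delta_hf(x)=(f(x+h)-f(x))/h$. For $0<|h|\le1$,
$$
\sgn(h)\,\alpha(|h|,h\Delta)=\arctan\frac{h^{-1}\sin h\Delta}{|h|^{-1}(e^{|h|}-\cos h\Delta)},
$$
and the denominator is at least $1$. Hence \eqref{q} has the form
$$
q[f](x)=\int_{|h|\le1}A_1(h,\Delta_hf(x))\,dh+\int_\RR A_2(h,f(x),f(x+h))\,dh .
$$
The $\Delta$-derivatives of $A_1$ are bounded uniformly in $h$ when $\Delta$ is bounded. The derivatives of $A_2$ in its last two variables are $O(e^{-|h|})$ when these variables stay in a compact subset of $(0,\pi)$. For $|h|\le1$ we also have
$$
|\pax^j\Delta_hf|\le\min\big\{\|f\|_{C^{j+1}},\ |h|^{-1/2}\|f\|_{C^{j,1/2}}\big\}.
$$
By the chain rule, $f\mapsto\pax q[f]$ is therefore locally Lipschitz from $\{f\in C_b^{k+1,1/2}:0<\inf f\le\sup f<\pi\}$ to $C_b^k$, for every $k\ge0$, and
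$$
\|\pax q[f]\|_{C^k}\le C_k\big(1+\|f\|_{C^{k+1,1/2}}\big).
$$
Here $C_k$ depends on the distance of $f$ to the walls, on $\|f\|_{C^1}$ if $k=0$, and on $\|f\|_{C^{k,1/2}}$ if $k\ge1$.

The semigroup $e^{\epsilon t\pax^2}$ maps $C_b^k$ to $C_b^{k+1,1/2}$ with norm at most $C_\epsilon(1+t^{-3/4})$. A contraction argument in Duhamel's formula thus gives a local solution of \eqref{visc}. By the singular Gronwall inequality and induction on $k$, it is smooth with bounded derivatives, and it continues as long as $\pax f$ stays bounded and $f$ stays away from the walls.

The contraction can be carried out among the functions with $f-f_0^\epsilon\to0$ at $\pm\infty$. Indeed, for such functions $\pax f\to0$ by interpolation, and $\pax q[f]\to0$ by dominated convergence. So the solution keeps the limits $\epsilon$ and $\pi-\epsilon$. Also, $\pax f$ attains its supremum, and it attains its infimum if this is negative.

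\emph{Step 2: bounds for the slope.} The function $m(t)=\max\{0,-\inf_x\pax f\}$ is locally Lipschitz. At a minimum of $\pax f$ we have $\pax^3f\ge0$. On a compact interval of existence, Proposition \ref{prop:mp}(b) therefore gives $m'\le Cm$ at almost every time at which $m$ is positive and small. Since $m(0)=0$, we get $m\equiv0$. Thus $f$ is nondecreasing, and $\epsilon\le f\le\pi-\epsilon$.

In the same way, Proposition \ref{prop:mp}(a) shows that $M(t)=\max_x\pax f$ satisfies
$$
M'\le-\frac{M^2-2}{4\pi}\qquad\text{for almost every $t$ with }M(t)\ge\sqrt2 .
$$
Hence $M(t)\le\max\{M(0),\sqrt2\}$, and the solution, which we now call $f^\epsilon$, is global. Comparison with the solution $\sqrt2\coth(\sqrt2t/4\pi)$ of the corresponding Riccati equation gives \eqref{slope} for $f^\epsilon$.

\emph{Step 3: passage to the limit.} By \eqref{q}, $q^\epsilon=q[f^\epsilon]$ is bounded uniformly in $\epsilon$. For $\varphi\in C_c^\infty(\RR)$ it follows that
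\begin{equation}\label{equi}
\Big|\frac d{dt}\int_\RR f^\epsilon\varphi\,dx\Big|\le C\|\varphi'\|_{L^1}+\pi\epsilon\|\varphi''\|_{L^1}.
\end{equation}
By the theorems of Helly and Arzel\`a--Ascoli, a subsequence converges in $C([0,T];L^1_{loc})$, for every $T$, to a function $f$ with $f(\cdot,0)=f_0$. The limit satisfies \eqref{slope}, and the convergence is locally uniform for $t>0$.

From \eqref{equi} we get $|\int(f(t)-f_0)\varphi|\le Ct\|\varphi'\|_{L^1}$. Take $\varphi=R^{-1}\varphi_0((x-x_0)/R)$ with $\int\varphi_0=1$, let $x_0\to\pm\infty$, and then let $R\to\infty$. This shows that $f(\cdot,t)$ has limits $0$ and $\pi$, so it is the graph of a front.

For $\varphi\in C_c^\infty(\overline S)$ and $0<t_1<t_2$, equation \eqref{visc} gives
$$
\int_\RR\int_0^{f^\epsilon}\varphi\,dy\,dx\,\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\int_\RR\big(q^\epsilon+\epsilon\,\pax f^\epsilon\big)\big(\pax\varphi+\partial_y\varphi\;\pax f^\epsilon\big)\,dx\,dt,
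$$
where the derivatives of $\varphi$ are evaluated at $(x,f^\epsilon)$. By \eqref{q} and dominated convergence, $q^\epsilon\to q$ boundedly and pointwise. By \eqref{slope}, $\pax f^\epsilon\to\pax f$ weakly-$*$ in $L^\infty(\RR\times(t_1,t_2))$. We pass to the limit and change variables $y=f(x,t)$ in the term containing $\partial_y\varphi$. The right-hand side becomes the time integral of \eqref{weak}. Since \eqref{weak} is bounded in time, we may finally let $t_1\downarrow0$.
\end{proof}

\section{Comparison with the Dupuit regime}\label{sec:dup}

The results of this section hold for every front solution with square integrable datum. They do not use \eqref{slope}.

\subsection{Large time behaviour}

By Proposition \ref{prop:mom}, the distance from $X$ to a line $a(y-\frac\pi2)$ evolves through the quantity $V-aD$. By \eqref{V},
\begin{equation}\label{Phi}
V-aD=\frac{\pi^2}6-\iint\Phi(H)\,dy\,ds,\qquad\Phi(h)=aG(h,y,s)+\frac{\alpha(h,\delta)}{2\pi},\quad\delta=|y-s| .
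\end{equation}
The function $\Phi$ need not be convex near $h=0$. However, it lies above its tangent at the value $h=a\delta$ that corresponds to the line.

\begin{lem}\label{lem:tangent}
Let $a\ge8$ and $y\ne s$. Then $\Phi$ is decreasing on $[0,\infty)$ and convex on $[\delta,\infty)$, and
$$
\Phi(h)\ge\Phi(a\delta)+\Phi'(a\delta)(h-a\delta)\qquad\text{for all }h\ge0 .
$$
\end{lem}

\begin{proof}
Put $u=\cosh h$, $c=\cos\delta$ and $c_*=\cos(y+s)<c$. The derivative $\partial_h\alpha(h,\delta)=-\sin\delta/(2(u-c))$ is negative and increasing. So it suffices to prove the statements for $G$. Let
$$
P(h)=-\partial_hG=\frac{(c-c_*)\sinh h}{4\pi(u-c)(u-c_*)}>0 .
$$
For $h\ge\delta$ we have $u-1\ge\delta^2/2\ge1-c$. Using also $u-c_*\le u+1$, we find
$$
\sinh h\,\frac{P'}P=u-\frac{u^2-1}{u-c}-\frac{u^2-1}{u-c_*}\le1-\frac{u^2-1}{u-c}=\frac{(1-c)-u(u-1)}{u-c}\le0 .
$$
Thus $G$ is convex on $[\delta,\infty)$, and the tangent inequality holds there.

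Let $h_0=a\delta$, $u_0=\cosh h_0$ and $\delta\le h\le h_0$. Then
$$
\frac{P(h)}{P(h_0)}=\frac{\tanh(h/2)}{\tanh(h_0/2)}\cdot\frac{(u+1)(u_0-c_*)}{(u-c_*)(u_0+1)}\cdot\frac{u_0-c}{u-c}\ \ge\ \frac h{h_0}\cdot1\cdot\frac{u_0-1}{2(u-1)}\ \ge\ \frac{h_0}{2h}.
$$
We integrate over $[\delta,h_0]$ and use $\log a>2$ to obtain $G(\delta)\ge G(h_0)+h_0P(h_0)$. The right-hand side is the largest value of the tangent on $h\ge0$. Since $G(h)\ge G(\delta)$ for $h\le\delta$, the inequality also holds on $[0,\delta]$.
\end{proof}

Let $Q_a(y)=\int_0^\pi G(a(y-s),y,s)\,ds$ be the stream function of the line $a(y-\frac\pi2)$, evaluated on that line.

\begin{prop}\label{prop:rel}
For $a\ge8$ we have $Q_a\in H^1_0(0,\pi)$ and
\begin{equation}\label{res}
\|Q_a'-w'/a\|\le Ca^{-5/2}.
\end{equation}
Moreover, every front $X\in L^2(0,\pi)$ satisfies
\begin{equation}\label{mono}
V-aD\le-\int_0^\pi Q_a'\,\xi\,dy,\qquad\xi=X-a\Big(y-\frac\pi2\Big).
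\end{equation}
\end{prop}

\begin{proof}
For $n\ge1$ and $0<\sigma<\pi$ we compute
\begin{align*}
I_-&:=\int_0^\sigma e^{-na(\sigma-y)}\sin ny\,dy=\frac{a\sin n\sigma-\cos n\sigma+e^{-na\sigma}}{n(1+a^2)},\\
I_+&:=\int_\sigma^\pi e^{-na(s-\sigma)}\sin ns\,ds=\frac{a\sin n\sigma+\cos n\sigma-(-1)^ne^{-na(\pi-\sigma)}}{n(1+a^2)}.
\end{align*}
By \eqref{G},
\begin{equation}\label{Qa}
Q_a(\sigma)=\sum\frac{\sin n\sigma}{\pi n}(I_-+I_+)=\frac{a\,w(\sigma)+\lambda(\sigma)+\lambda(\pi-\sigma)}{1+a^2},\qquad\lambda(\sigma)=\frac1\pi\sum\frac{e^{-na\sigma}}{n^2}\sin n\sigma .
\end{equation}
Termwise differentiation gives
$$
\pi|\lambda'(\sigma)|\le\sum e^{-na\sigma}\Big(\frac1n+a\sigma\Big)=-\log(1-e^{-a\sigma})+\frac{a\sigma}{e^{a\sigma}-1}.
$$
The right-hand side is a square integrable function of $a\sigma\in(0,\infty)$. Hence $\|\lambda'\|\le Ca^{-1/2}$, and \eqref{res} follows.

On the line itself $dx=a\,dy$, so that $V=aD$. By \eqref{Phi}, this means that $\iint\Phi(a\delta)\,dy\,ds=\pi^2/6$. Lemma \ref{lem:tangent} therefore gives, for any front,
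\begin{equation}\label{lin}
V-aD\le-\iint\Phi'(a\delta)(H-a\delta)\,dy\,ds .
\end{equation}
For almost every $y<s$ we have $H=\int_y^sdX$ and $a\delta=\int_y^sa\,d\sigma$. By Tonelli's theorem,
$$
-\iint\Phi'(a\delta)H\,dy\,ds=\int_0^\pi\mu\,dX,\qquad\mu(\sigma)=-2\int_0^\sigma\!\int_\sigma^\pi\Phi'(a\delta)\,ds\,dy,
$$
and the same holds with $a\delta$ and $a\,d\sigma$ in place of $H$ and $dX$.

We claim that $\mu=Q_a$. For $y<s$,
$$
-2\Phi'(h)=\frac1\pi\sum e^{-nh}\big[2a\sin ny\sin ns+\cos ny\sin ns-\sin ny\cos ns\big].
$$
Let $J_\pm$ be the integrals $I_\pm$ with cosines in place of sines. An integration by parts gives $J_-=n^{-1}\sin n\sigma-aI_-$ and $J_+=-n^{-1}\sin n\sigma+aI_+$. The $n$-th term of the series thus contributes to $\mu(\sigma)$ the amount
$$
\frac1\pi\big[2aI_-I_++J_-I_+-I_-J_+\big]=\frac{\sin n\sigma}{\pi n}(I_-+I_+),
$$
which is the $n$-th term of \eqref{Qa}. To justify the termwise integration, replace $\Phi'(a\delta)$ by $\Phi'(a\delta+\epsilon)$ and let $\epsilon\downarrow0$. The convergence is monotone by Lemma \ref{lem:tangent}.

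So the right-hand side of \eqref{lin} equals $\int Q_a\,(dX-a\,d\sigma)$. An integration by parts gives \eqref{mono}. There are no boundary terms: at distance $d$ from a wall, $Q_a=o(d^{1/2})$ because $Q_a\in H_0^1$, and $X=O(d^{-1/2})$ because $X$ is monotone and square integrable.
\end{proof}

\begin{thm}\label{thm:large}
There is an absolute constant $C_0$ such that every front solution with $X_0\in L^2(0,\pi)$ satisfies
\begin{equation}\label{main}
\|X(t)-X_*(t)\|\le N:=\|X_0\|+C_0\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, for $t>0$,
\begin{equation}\label{graph}
\|f(t)-f_*(t)\|_{L^1(\RR)}\le\sqrt\pi\,N,\qquad\|f(t)-f_*(t)\|_{L^\infty(\RR)}\le\Big(\frac{3\pi N^2}{4t}\Big)^{1/3}.
\end{equation}
\end{thm}

\begin{proof}
Let $\xi=X-X_*$ and $a=a(t)$. For $t\le16\pi$, the bound \eqref{virial} gives $\|\xi\|\le\|X_0\|+C$. For $t\ge16\pi$ we have $a\ge8$. We expand
$$
\|\xi\|^2=\|X\|^2-2a\int_0^\pi\Big(y-\frac\pi2\Big)X\,dy+a^2\Big\|y-\frac\pi2\Big\|^2 .
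$$
By Proposition \ref{prop:mom}, this function of time is locally Lipschitz and
$$
\frac12\frac d{dt}\|\xi\|^2=V-aD-a'\int_0^\pi\Big(y-\frac\pi2\Big)\xi\,dy .
$$
Since $a'=2/(\pi a)$, we have $a'(y-\frac\pi2)=-w'/a$. Proposition \ref{prop:rel} now yields
$$
\frac12\frac d{dt}\|\xi\|^2\le-\int_0^\pi\Big(Q_a'-\frac{w'}a\Big)\xi\,dy\le Ct^{-5/4}\|\xi\| .
$$
The factor $t^{-5/4}$ is integrable on $(16\pi,\infty)$, and \eqref{main} follows.

Both $\|f-f_*\|_{L^1(\RR)}$ and $\|\xi\|_{L^1(0,\pi)}$ equal the area between the two fronts. This gives the first bound in \eqref{graph}. For the second, suppose that $f(x)-f_*(x)=d>0$. For $f_*(x)<y<f(x)$ we have $X(y)\le x$ and $X_*(y)\ge x+a(y-f_*(x))$. Hence $\|\xi\|^2\ge a^2d^3/3$. The case $f(x)<f_*(x)$ is symmetric, and $a^2=4t/\pi$.
\end{proof}

\begin{rem}
In the similarity variable $x/\sqrt t$, the first bound in \eqref{graph} is convergence in $L^1$ at the rate $t^{-1/2}$. This rate cannot be improved when $\int X_0\ne0$, because $\int(X-X_*)\,dy$ is conserved.
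\end{rem}

\begin{rem}
The leading term $aw/(1+a^2)$ in \eqref{Qa} is the flux $w(f)\pax f/(1+(\pax f)^2)$ of de Josselin de Jong \cite{dJ}. See \cite{vDS} for the comparison of that flux with the exact one. The terms with $\lambda$ are layers of thickness $1/a$ at the walls.
\end{rem}

\subsection{The shallow limit}

Let $W(y)=\int_0^yw$ for $y\in[0,\pi]$, and extend it by constants. Then \eqref{dupuit} reads $\pat f=\pax^2W(f)$. We use the following theorem of Brezis and Crandall \cite{BC}, valid for any continuous nondecreasing $W$ with $W(0)=0$. Two bounded distributional solutions on $\RR\times(0,T)$ coincide if their difference belongs to $L^1(\RR\times(0,T))$ and tends to $0$ in $L^1(\RR)$ as $t\downarrow0$.

\begin{thm}\label{thm:shallow}
Let $Y_0\in L^2(0,\pi)$ be a front with graph $F_0$. For each $L>1$, let $f_L$ be the graph of any front solution $X_L$ with datum $LY_0$, and set $F_L(x,\tau)=f_L(Lx,L^2\tau)$. Then, for every $T>0$,
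$$
\lim_{L\to\infty}\ \sup_{0\le\tau\le T}\|F_L(\tau)-F(\tau)\|_{L^1(\RR)}=0 .
$$
Here $F$ is the unique bounded distributional solution of \eqref{dupuit} with $F(0)=F_0$ and $F-F_0\in C([0,T];L^1(\RR))$.
\end{thm}

\begin{proof}
Constants may depend on $T$ and $\|Y_0\|$. The front of $F_L(\tau)$ is $Y_L(\tau)=X_L(L^2\tau)/L$. Proposition \ref{prop:mom} gives
\begin{equation}\label{scaled}
\sup_{0\le\tau\le T}\|Y_L(\tau)\|\le C,\qquad\int_0^TD\,d\tau\le\frac CL,
\end{equation}
where $D$, and $q$ and $H$ below, refer to $X_L$ at time $L^2\tau$. For $\varphi\in C_c^\infty(\RR)$,
\begin{equation}\label{test}
\frac d{d\tau}\int_\RR F_L\varphi\,dx=-\int_\RR q(x)\varphi'(x/L)\,dx=-\int_0^\pi\!\int_\RR G(x-X_L(s),f_L(x),s)\,\varphi'(x/L)\,dx\,ds .
\end{equation}
By \eqref{V}, this is at most $\frac{\pi^2}6\|\varphi'\|_{L^\infty}$ in absolute value. The functions $F_L(\tau)$ are monotone, and \eqref{scaled} gives $\int_{|x|>R}|F_L-F_0|\,dx\le C/R$. Hence the family $F_L-F_0$ is relatively compact in $C([0,T];L^1(\RR))$.

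To identify the limit, we replace $\varphi'(x/L)$ by $\varphi'(Y_L(s))$ in \eqref{test}. By \eqref{Gbound}, the error is at most $C\|\varphi''\|_{L^\infty}/L$. We then apply \eqref{beta}, together with the identity
$$
-\int_0^\pi w(s)\varphi'(Y_L(s))\,ds=\int_\RR W(F_L)\varphi''\,dx .
$$
We obtain
$$
\Big|\frac d{d\tau}\int_\RR F_L\varphi\,dx-\int_\RR W(F_L)\varphi''\,dx\Big|\le C\|\varphi\|_{C^2}\Big(\frac1L+\iint e^{-H}dy\,ds\Big).
$$
By \eqref{G}, $4\pi G(H,y,s)\ge\log(1+e^{-H}\sin y\sin s)$. Treating separately the points at distance less than $\eta$ from a wall, we get
$$
\iint e^{-H}dy\,ds\le C(\eta+\eta^{-2}D)\qquad\text{for }0<\eta<1 .
$$
We choose $\eta=L^{-1/3}$. By \eqref{scaled}, the time integral of the error is then $O(L^{-1/3})$. So every limit point of $F_L$ as $L\to\infty$ solves $\partial_\tau F=\pax^2W(F)$ with datum $F_0$. By \cite{BC} there is only one such solution, and the whole family converges.
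\end{proof}

\begin{rem}
Equal viscosities and monotonicity are used throughout. Whether the front solution of the lock is unique, whether it is smooth away from the walls, and whether its tips stay at finite distance, are not settled here.
\end{rem}

\end{document}
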